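\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\scott}{sc}
\DeclareMathOperator{\rk}{rk}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Scott complexity and the degrees of adjoined roots}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 20E06; Secondary: 20E05, 20E08, 20F65}
\keywords{Scott complexity, adjoining roots, dependence theorem}

\begin{document}

\begin{abstract}
Louder proved that adjoining roots to a finitely generated group does not
increase its Scott complexity. We determine how the complexity can change, and
describe the case of equality with no hypothesis on two-torsion. We also prove
a sharp dependence theorem, for arbitrary finitely generated groups and any
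number of roots, which bounds the degrees of the roots by the loss in
complexity.
\end{abstract}

\maketitle

\section{Introduction}

Adjoining roots to a group tends to simplify its decomposition as a free
product. Louder made this precise in~\cite{louder}, as a step in his work on
Krull dimension for limit groups. His theorem does not say how large the
simplification must be, it does not see the degrees of the roots, and its
description of the extremal case excludes certain two-torsion. We remove these
three limitations.

\begin{definition}[\cite{scott,louder}]
Let $G=G_1*\dots*G_p*F_q$ be the Grushko decomposition of a finitely generated
group. We call the $G_j$ its \emph{Grushko factors}. The \emph{Scott
complexity} is $\scott(G)=(q-1,p)$, ordered lexicographically. If $t$ of the
factors are isomorphic to $\Z_2$, we also put
\[\mu(G)=6q+4p-t.\]
\end{definition}

Throughout, $G\le H$ are finitely generated and $H$ is obtained from $G$ by
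\emph{adjoining roots}. This means that $H=\langle G,w_1,\dots,w_n\rangle$,
where $n\ge1$, $k_i\ge2$, and $\gamma_i=w_i^{k_i}$ is an element of $G$ of
infinite order. The adjunction is \emph{reduced} if no $\gamma_i$ is a proper
power in $G$, and $\gamma_i$ is not conjugate in $G$ to $\gamma_j^{\pm1}$ for
$i\ne j$. We freely replace $w_i$ and $\gamma_i$ by their conjugates under an
element of $G$.

Louder's theorem states that $\scott(H)\le\scott(G)$ for a reduced adjunction.
Suppose that equality holds, that $H$ has no $\Z_2$ free factor, and that no
$\gamma_i$ is conjugate to its inverse. The theorem then places the $\gamma_i$
in the Grushko factors or in a basis of the free part, and says that the roots
are adjoined factor by factor. Our first result replaces the lexicographic
inequality by linear ones.

\begin{theorem}[The range of Scott complexity]\label{range}
For every adjunction of roots,
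\[q_H\le q_G,\qquad 3q_H+2p_H\le 3q_G+2p_G,\qquad \mu(H)\le\mu(G).\]
If $H$ has no two-torsion then also $p_H+q_H\le p_G+q_G$.

Conversely, any nonnegative integers $p_G,q_G,p_H,q_H$ with $p_H\ge1$ which
satisfy the first two inequalities arise from some adjunction of roots. If
$p_H+q_H\le p_G+q_G$, then $H$ can be chosen without two-torsion.
\end{theorem}

A \emph{free splitting} is a cocompact action on a tree with trivial edge
stabilizers. It is a \emph{Grushko tree} if the nontrivial vertex stabilizers
are the conjugates of the Grushko factors. There are two ways of taking a root
of arbitrarily large degree at no cost.

\begin{definition}[Loop, hinge]
An edge $[u,v]$ of a free splitting of $G$ is a \emph{loop} for $\gamma$ if
$\gamma u=v$. It is a \emph{hinge} for $\gamma$ if $\gamma=ab$ for involutions
$a\in G_u$ and $b\in G_v$.
\end{definition}

Our main theorem says that there are no others, and gives the exact threshold.

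\begin{theorem}[Roots of large degree]\label{degree}
Suppose that the adjunction is reduced, and put $\delta=\mu(G)-\mu(H)$.
Consider those $\gamma_i$ which are not conjugate into a Grushko factor of $H$
and satisfy
\[k_i\ge\delta+2.\]
There is a free splitting of $G$ in which each of them has a loop or a hinge,
and these edges lie in distinct orbits. A nontrivial element of $G$ is
elliptic in this splitting if and only if it is conjugate into a Grushko
factor of $H$.
\end{theorem}

If $G$ has no two-torsion, the conclusion implies that these $\gamma_i$ form a
basis of a free factor of $G$. Louder's hypotheses force $\delta=0$, in which
case the condition on $k_i$ is empty.

\begin{example}[The threshold is optimal for every $\delta\ge1$]
Let $H=\langle a\rangle*\langle b\rangle=\Z_2*\Z_3$ and $w=ab$. Given $k\ge2$,
write $k+6=3e_2+4e_3$. Take a planar tree with trivalent interior vertices,
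with $e_2$ leaves labelled $\Z_2$ and $e_3$ leaves labelled $\Z_3$. There are
$k$ ends of edges other than those at leaves labelled $\Z_2$. Let $b$ rotate
these ends about each vertex. Let $a$ exchange the two ends of each edge,
fixing an end whose partner was omitted. Then $w$ walks around the tree, so it
acts as a $k$--cycle.

A point stabilizer $G$ is the free product of the labels, and
$H=\langle G,w\rangle$ is a reduced adjunction with $\gamma=w^k$. Here
$\delta=(k+6)-7=k-1$. There is no loop for $\gamma$, because $q_G=0$. There is
no hinge, because an involution inverting $\gamma$ would invert $w$, which has
order six in the abelianization of $H$.
\end{example}

Two-torsion allows one further way of preserving Scott complexity, of which
Louder gave an example. Call an edge $[u,v]$ a \emph{mirror} for a set of
indices if there are a nontrivial subgroup $C\le G_u$, an involution
$\iota\in H$ and an element $h\in\langle C,\iota\rangle$ such that
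$hCh^{-1}\le G_v$, and such that $w_i\in\langle C,\iota\rangle$ and
$\gamma_i\in\langle G_u,G_v\rangle$ for each of these indices.

\begin{theorem}[Equal Scott complexity]\label{equal}
Suppose that the adjunction is reduced and that $\scott(G)=\scott(H)$. Then
$G$ has a Grushko tree $S'$ in which the hyperbolic $\gamma_i$ are distributed
among edges in distinct orbits. Each of these edges is a loop for a single
$\gamma_i$, a hinge for a single $\gamma_i$ with $k_i$ odd, or a mirror. On a
mirror, $k_i=2$ unless $\gamma_i$ is a product of two involutions of $G$. The
mirrors form a forest in $S'/G$.

The following equivariant changes turn the induced forest $H\times_GS'$ into a
Grushko tree for $H$.
\begin{enumerate}
\item If $\gamma_i$ fixes $u$, identify $u$ with $w_iu$.
\item Replace a loop $[u,\gamma_iu]$ by an edge $[u,w_iu]$.
\item Replace a hinge $[u,v]$ by an edge $[u,w_i^{(k_i-1)/2}v]$.
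\item Replace a mirror $[u,v]$ by an edge from $u$ to a new vertex with
stabilizer $\langle\iota\rangle$, and identify $u$ with $h^{-1}v$.
\end{enumerate}
\end{theorem}

Louder's two extra hypotheses exclude hinges and mirrors, and what remains is
his conclusion.

We now recall earlier work on free groups. Lyndon~\cite{lyndon} showed that a
nontrivial commutator is not a square. Baumslag~\cite{baumslag} showed that
adjoining a root to an element which is neither primitive nor a proper power
lowers the rank. Helfer and Wise~\cite{hw} and Louder and Wilton~\cite{lw17}
bounded the degree of such a root by $\rk G-1$, and Howie and Short~\cite{hs}
extended results of this kind to free products of locally indicable groups.

The closest result to Theorem~\ref{degree} is the dependence theorem of Louder
and Wilton~\cite{lw22}. For a free group $H$ and a single root of an
imprimitive element it gives $k\le\rk G-\rk H+1$, which is stronger than
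Theorem~\ref{degree} in that case. It allows several $\gamma_i$ only if they
are powers of conjugates of one element. For unrelated roots in a free group
our method gives the following.

\begin{theorem}[Several roots in a free group]\label{free}
Suppose that $H$ is free and the adjunction is reduced. If there is no
decomposition $G=G'*\langle\gamma_j\rangle$ with all other $\gamma_i$
conjugate into $G'$, then $\min_i k_i\le2(\rk G-\rk H)+1$.
\end{theorem}

We do not know whether the factor $2$ in Theorem~\ref{free} is necessary, nor
the optimal threshold in Theorem~\ref{degree} for torsion-free groups.

Our starting point is the underlying graph of the adjunction space, as
in~\cite{louder,lw22}. In Section~\ref{moves} we arrange for it to be a
maximal splitting, after which Theorem~\ref{range} comes from a dimension
count. Theorem~\ref{equal} uses a version of Louder's decomposition into
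cylinders. For Theorem~\ref{degree} we use an idea from Shomroni's work on
polymatroids over free groups~\cite{shomroni}: a rank function can be recovered
by integrating over its optimal partitions~\cite{narayanan}. We adapt this to
vertices with arbitrary stabilizers. On its own it loses a factor of two, which
we recover with the classical argument that Lyndon words are unbordered.

\section{Folds, slides, and models}

\subsection{Free splittings}

All actions on graphs are without inversions. An \emph{$L$--graph} is a
connected graph $Y$ on which a group $L$ acts with finite quotient and trivial
edge stabilizers. Let $q(Y)$ be the first Betti number of $Y/L$. Let $p(Y)$
and $t(Y)$ count the orbits of vertices whose stabilizer is nontrivial,
respectively of order two, and put $\mu(Y)=6q+4p-t$. For a Grushko tree these
are the invariants of $L$.

In a free splitting, a nontrivial elliptic subgroup fixes exactly one vertex,
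and the stabilizer of an axis is infinite cyclic or dihedral. Distinct axes
have bounded intersection, since otherwise the commutator of the two
translations would fix an edge.

The first lemma is a form of Scott's lemma~\cite{scott}, proved by
folding~\cite{stallings}.

\begin{lemma}[Folding]\label{folding}
Let $T$ be a minimal free splitting of $L$, and let $Y$ be an $L$--graph whose
vertex stabilizers are elliptic in $T$. Then each of $q$, $p+q$ and $\mu$ is
at most as large for $T$ as for $Y$. If $p$ and $q$ agree, then $Y$ is a tree
with the same nontrivial vertex stabilizers as $T$.
\end{lemma}

\begin{proof}
Choose an equivariant map $Y\to T$, and subdivide so that each edge maps to an
edge or a vertex. Two edges with a common origin and the same image edge lie
in different orbits. Sliding one over the other produces an edge which maps to
a vertex. So, by slides and by collapsing orbits of edges which map to
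vertices, we reach an immersion. By minimality it is an isomorphism onto $T$.

If a collapsed edge is a loop in $Y/L$, then $q$ drops by one and at most one
vertex group grows. If it joins two distinct vertices with nontrivial groups,
then $q$ is unchanged and $p$ drops by one. In both cases $\mu$ drops and
$p+q$ does not increase. Any other collapse crushes disjoint stars. Like a
slide, it is a homotopy equivalence which preserves the nontrivial
stabilizers.
\end{proof}

\begin{lemma}[Sliding]\label{sliding}
Let $\pi_1,\dots,\pi_r$ be edge paths in a free splitting $S$ of $G$. Suppose
that every nonempty subfamily crosses some orbit of edges exactly once in
total. Then there is a free splitting with the same $G$--set of vertices in
which the endpoints of each $\pi_j$ are joined by an edge, and these $r$ edges
lie in distinct orbits.
\end{lemma}

\begin{proof}
Number the paths so that $\pi_j$ crosses once an orbit $\epsilon_j$ which the
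later paths avoid. For $j=1,2,\dots$ in turn, equivariantly slide the ends of
that edge of $\pi_j$ along the rest of $\pi_j$. This does not disturb the
later paths.
\end{proof}

Let $T$ be a minimal free splitting with a \emph{branch point}, that is, a
vertex of valence at least three. A vertex is \emph{natural} if it is a branch
point or has nontrivial stabilizer. The natural vertices cut $T$ into
\emph{natural edges}. Let $V(T)$, $E(T)$ and $N(T)$ count the orbits of natural
vertices, of natural edges, and of oriented edges ending at branch points.
Call $T$ \emph{normal} if, in the quotient, every vertex with trivial group has
valence at most three and every other vertex is a leaf.

\begin{lemma}[Euler characteristic]\label{euler}
We have $V\le2q+2p-2$, $E\le3q+2p-3$ and $N\le\mu-6$. All three are equalities
if $T$ is normal, and equality in the second implies that $T$ is normal.
\end{lemma}

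\begin{proof}
Write $d$ for valence in the quotient, so that $\sum(d-2)=2q-2$. To the triple
$(2q+2p-2,\,6q+4p-6,\,\mu-6)$ a vertex contributes $(d-2,3d-6,3d-6)$ if its
group is trivial, $(d,3d-2,3d-3)$ if its group is $\Z_2$, and $(d,3d-2,3d-2)$
otherwise. To $(V,2E,N)$ it contributes $(1,d,d)$ if it is the image of a
branch point, $(1,1,0)$ if it is a leaf with group $\Z_2$, and nothing
otherwise. Compare the contributions.
\end{proof}

\subsection{Models}

Fix a minimal Grushko tree $T_0$ of $H$. Let $I$ be the set of $i$ for which
$w_i$ is hyperbolic in $T_0$.

\begin{definition}[Model]
A \emph{model} $(K,T)$ consists of a group $K$, generated by a copy of $G$ and
elements $w_i$, $i\in I$, with $w_i^{k_i}=\gamma_i$, together with a minimal
free splitting $T$ of $K$. We require that
\begin{itemize}
\item the evident assignment defines a homomorphism $\rho\colon K\to H$;
\item $\rho$ embeds each vertex stabilizer as a subgroup elliptic in $T_0$;
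\item each element of $G$ which is elliptic in $T_0$ is elliptic in $T$.
\end{itemize}
We write $S$ for the minimal $G$--subtree of $T$.
\end{definition}

The subgroup $\langle G,w_i:i\in I\rangle$ of $H$, acting on its minimal
subtree of $T_0$, is a model. In any model, an element of $G$ is elliptic in
$S$ if and only if it is elliptic in $T_0$.

\begin{lemma}\label{outer}
Each of $q$, $p+q$ and $\mu$ is at most as large for $S$ as for $G$, and at
most as large for $H$ as for $T$. Moreover $q(T)\le q(S)$.
\end{lemma}

\begin{proof}
The Grushko factors of $G$ are elliptic in $S$, so the first claim follows
from Lemma~\ref{folding}.

For the second, use $\rho$ to form $H\times_KT$. For each $i\notin I$,
equivariantly identify the vertex $u$ fixed by $\gamma_i$ with $w_iu$. The
result is connected. Its vertex stabilizers are elliptic in $T_0$, because
$w_i$ and $\rho(K_u)$ both fix the unique fixed point of $\gamma_i$. Only
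infinite stabilizers have grown, so $p,q,t$ are those of $T$. Now apply
Lemma~\ref{folding}.

Finally, the image of $G$ spans $H_1(T/K;\Q)$, and this map factors through
$H_1(S/G;\Q)$.
\end{proof}

We set aside two degenerate cases. If $I$ is empty then $K=G$ and $T=S$. The
inequalities of Theorem~\ref{range} follow from Lemma~\ref{outer}, and $S$
serves for Theorem~\ref{degree}.

If $I$ is nonempty and $G$ is infinite cyclic or dihedral, then $H$ is
generated by $G$ and translations along the same axis, so $H\cong G$. A reduced
adjunction then has $n=1$, and $\gamma_1$ has a loop or a hinge. If
$\gamma_1=ab$ and $k_1$ is even, the hinge is also a mirror, with
$C=\langle a\rangle$, $\iota=aw_1$ and $h=w_1^{-k_1/2}$.

In both cases Theorem~\ref{equal} needs only the last step of its proof, which
applies unchanged. From now on we assume that $I$ is nonempty and that $S$ has
a branch point.

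\begin{definition}[Sheets and lines]
A \emph{sheet} is a coset $hG\in K/G$. We think of it as occupying the subtree
$hS$, and say that it \emph{branches} at the branch points of $hS$. For
$i\in I$, let $A_i$ be the axis of $w_i$ and put
\[\ell_i=(A_i,\{w_i^jG:j\in\Z\}).\]
A \emph{line} is a translate $h\ell_i$. Thus a line has an axis, a finite set
of sheets each containing that axis, and a \emph{root} $hw_ih^{-1}$ which
permutes these sheets cyclically.

For a vertex or edge $z$ of $T$, let $L_z$ be the set of lines through $z$. Let
$\Delta_z$ be the bipartite graph on $L_z$ and the sheets through $z$ in which
each line is joined to its sheets. The model is \emph{tight} if every
$\Delta_z$ is connected.
\end{definition}

The union of the sheets is connected and invariant, so it is $T$. The sheets
through an oriented edge $e$ correspond to the $G$--orbits in $S\cap Ke$. Hence
$\Delta_e$ is finite.

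\begin{lemma}\label{reduced}
If the adjunction is reduced, then $\ell_i$ has exactly $k_i$ sheets, and the
translations preserving $\ell_i$ are the powers of $w_i$. Two lines with the
same axis and a common sheet are equal.
\end{lemma}

\begin{proof}
The translations of $A_i$ in $G$ are the powers of $\gamma_i$, which gives the
first sentence. The lines having the sheet $G$ are the $g\ell_i$ with $g\in G$.
If two of them share an axis, then they have the same index $i$, and they
differ by an element of $G$ preserving that axis. Such an element normalizes
the group generated by the root, so it preserves the line.
\end{proof}

\section{Moves on models}\label{moves}

We use two moves, pushing out and blowing up, to prove the following.

\begin{theorem}[Normal form]\label{normal}
There is a tight model $(K,T)$ in which $T$ is normal.
\end{theorem}

The \emph{pushout} of a model is the graph $U$ with one cell for each pair
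consisting of a cell $z$ of $T$ and a component of $\Delta_z$. Sheets and lines
lift compatibly to $U$. Since $G$ and the $w_i$ generate $K$, the pushout is
connected, so it is a $K$--graph.

\begin{lemma}[Pushing out]\label{pushout}
Let $\widetilde U$ be the universal cover of $U$, and let $\widetilde K$ be the
group of all lifts of elements of $K$. Then $(\widetilde K,\widetilde U)$ is a
tight model.
\end{lemma}

\begin{proof}
Choose a lift $\widetilde S$ of $S$. Lift $G$ so that it preserves
$\widetilde S$, and lift $w_i$ so that it preserves the copy of $A_i$ in
$\widetilde S$. The relations $w_i^{k_i}=\gamma_i$ persist. Let $K'$ be the
subgroup generated by these lifts.

The pairs consisting of a sheet and a lift of it to $\widetilde U$ are indexed
by $\widetilde K/G$. Let $\tilde z$ be a cell over a component $\Delta$ of
$\Delta_z$. Exactly one lift of each sheet of $\Delta$ passes through
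$\tilde z$. If two sheets of $\Delta$ are consecutive on a line of $\Delta$,
then these lifts have the form $hG$ and $hw_iG$, with $\tilde z\in hA_i$. As
$\Delta$ is connected, all the lifts through $\tilde z$ are linked by such
steps, and so lie in one coset of $K'$. As $\widetilde U$ is connected,
$K'=\widetilde K$. The same observation gives tightness.

The tree $\widetilde U$ is a union of axes, so it is minimal. Its vertex
stabilizers embed in those of $T$. An element of $G$ which is elliptic in $T$
fixes a vertex of $\widetilde S$.
\end{proof}

\begin{lemma}[Branching sheets]\label{branching}
Let $v$ be a branch point in a tight model. Every edge at $v$ lies in a sheet
which branches at $v$. Any two such sheets are joined by a chain of such sheets
in which neighbours share two edges at $v$.
\end{lemma}

\begin{proof}
A line has two edges at $v$. They lie in each of its sheets, and a sheet which
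does not branch has no others. So along a path in the connected graph
$\Delta_v$, the pair of edges can change only at a branching sheet.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{normal}]
Tight models exist by Lemma~\ref{pushout}. By Lemma~\ref{euler} and Grushko's
theorem, $E(T)\le3(\rk G+n)$ in every model. Choose a tight model with $E(T)$
maximal, and suppose that normality fails at $v$. We choose two edges $d,d'$ at
$v$, in different $K_v$--orbits, which lie in a common branching sheet.

If $K_v\ne1$, there are at least two orbits of edges at $v$. By
Lemma~\ref{branching}, some branching sheet meets two orbits, and this provides
$d$ and $d'$. If $K_v=1$, then $v$ has valence at least four. If some sheet has
four or more edges at $v$, take any two of them. Otherwise two branching sheets
have different triples of edges, and we take $d,d'$ in the first triple and not
both in the second.

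Now blow up: equivariantly detach $d$ and $d'$ from $v$, attach them to a new
vertex $v'$, and join $v'$ to $v$. This gives a model $(K,T_1)$, in which each
sheet is the convex hull of its old edges. Some sheet branches at $v'$. If
$K_v=1$, some sheet also still branches at $v$.

Let $U$ be the pushout of $T_1$. The graphs $\Delta_e$ of the old edges have
not changed, and the old $\Delta_v$ is connected. Therefore $U/K$ is obtained
from $T/K$ by replacing the image of $v$ by a connected graph of groups
$\Lambda$, whose fundamental group maps onto $K_v$. It contains a natural vertex
over $v'$, with trivial group. If $K_v=1$ it contains a second natural vertex.
If $K_v\ne1$ it contains a circuit or a vertex with nontrivial group.

In every case $\Lambda$ contains a natural edge. Collapsing $\Lambda$ sends
each natural edge of $U/K$ to a point or to a natural edge of $T/K$. So
$E(\widetilde U)>E(T)$, a contradiction.
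\end{proof}

For the rest of the paper we fix a tight normal model.

\section{Counting in a normal model}

\begin{lemma}[Weights]\label{weights}
$E(T)\le E(S)$.
\end{lemma}

\begin{proof}
Each natural edge of $S$ is a union of natural edges of $T$. So an invariant
real weight on the natural edges of $T$ induces one on those of $S$. We show
that this linear map is injective. Suppose that $\omega$ induces zero, and
spread $\omega$ invariantly over the edges of $T$. Then every reduced path
between natural vertices of a sheet has weight zero.

For an oriented edge $e$ in a sheet $x$, let $f(x,e)$ be the weight of any
reduced path in $x$ which starts with $e$ and ends at a natural vertex of $x$.
Let $w$ be the root of a line through $e$ with sheet $x$. Its axis contains
natural vertices of $x$. So a period of the corresponding conjugate of
$\gamma_i$ has weight zero, and hence so does a period of $w$. The natural
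vertices of $wx$ are the translates of those of $x$, so $f(wx,e)=f(x,e)$. By
tightness, $f(x,e)=f(e)$ is independent of $x$. It is $K$--invariant.

Suppose that $e$ starts at a natural vertex $v$ of $T$. If $v$ is a branch
point, then $f(e)=0$ by Lemma~\ref{branching}. Otherwise an involution
exchanges $e$ with the only other edge $e'$ starting at $v$. Then $f(e)=f(e')$
and $f(e)+f(e')=0$, so again $f(e)=0$. Finally, the weight of a natural edge of
$T$ is $f(e_1)+f(e_2)$, where $e_1,e_2$ are its two extreme edges, oriented
inwards. Thus $\omega=0$.
\end{proof}

For an oriented edge $e$, let $n_e$ be the number of sheets through $e$ which
branch at its terminal vertex. Sum over orbits of oriented edges, and put
\[D=\sum_e\max(n_e-1,0).\]
By Lemma~\ref{branching}, $n_e\ge1$ exactly when $e$ ends at a branch point of
$T$. Also $\sum n_e=N(S)$. Lemmas~\ref{euler} and~\ref{outer} give
\begin{equation}\label{budget}
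0\le D=N(S)-N(T)\le\mu(S)-\mu(T)\le\mu(G)-\mu(H).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{range}]
The inequality for $q$ is in Lemma~\ref{outer}, and that for $\mu$
is~\eqref{budget}. By Lemmas~\ref{euler} and~\ref{weights}, $3q+2p$ is at most
as large for $T$ as for $S$. Since $3q+2p=q+2(p+q)$, Lemma~\ref{outer} completes
the second inequality. If $H$ has no two-torsion, every natural vertex of $T$
is a branch point. Then $V(T)\le V(S)$ by Lemma~\ref{branching}, and the
inequality for $p+q$ follows in the same way.

For the converse we use two adjunctions. If $g\in P$ has infinite order and
$\zeta$ generates $\Z_3$, adjoining $(g,\zeta)$ to $P$ gives the freely
indecomposable group $P\times\Z_3$. Adjoining $abc$ to the free subgroup of
index two and rank two gives
$\langle a\rangle*\langle b\rangle*\langle c\rangle=\Z_2*\Z_2*\Z_2$.

Let $G$ be the free product of $p_G$ copies of $\Z^2$ and $q_G$ copies of $\Z$.
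Leave $q_H$ copies of $\Z$ alone, so that $m=p_G+q_G-q_H$ factors remain. If
$p_H\le m$, gather these into $p_H$ free products and apply the first
adjunction to each. Otherwise put $j=p_H-m$. The second inequality says that
$2j\le q_G-q_H$. Apply the second adjunction to $j$ pairs of copies of $\Z$, and
the first to each of the other $m-2j$ factors.
\end{proof}

\section{Models of equal complexity}

In this section the adjunction is reduced and $\scott(G)=\scott(H)$. Neither
$q$ nor $3q+2p$ increases along the sequence $G,S,T,H$, so all four have the
same $p$ and $q$. Thus $S$ is a Grushko tree by Lemma~\ref{folding}, and it is
normal by Lemmas~\ref{euler} and~\ref{weights}.

The graphs $S/G$ and $T/K$ therefore have equally many trivalent vertices. Each
one in $T/K$ is the image of one in $S/G$, by Lemma~\ref{branching}. It follows
that at most one sheet branches at a vertex $v$ with $K_v=1$. It also follows
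that when $K_v\ne1$, each sheet through $v$ is of one of two kinds. An
\emph{ordinary} sheet has two edges at $v$ and trivial stabilizer in $K_v$. A
\emph{special} sheet has a nontrivial stabilizer in $K_v$, which is transitive
on its edges at $v$.

\begin{definition}[Cluster]
Two lines through an edge $e$ are equivalent if no single sheet separates them
in $\Delta_e$. The equivalence classes are the \emph{clusters} at $e$.
\end{definition}

By the block decomposition of a graph, the clusters and the sheets through $e$
form a bipartite tree $\Theta_e$. A cluster together with its sheets remains
connected when any one sheet is deleted.

Let $v$ be an endpoint of $e$. Lines sharing a sheet which does not branch at
$v$ leave $v$ along the same edge. So if $K_v=1$, all lines of a cluster leave
along one edge $e'$. By symmetry they form a cluster at $e'$.

Suppose that $K_v\ne1$. A line or ordinary sheet through $e$ leaves $v$ along
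$ge$ for a unique $g\in K_v$, its \emph{turn}. Let $\tau$ send it to its
translate by $g^{-1}$, and let $\tau$ fix each special sheet. The turn of a line
fixes each of its special sheets. Hence $\tau$ is an automorphism of
$\Delta_e$ with $\tau^2=1$, and the sheets it fixes are exactly the special
ones.

Let $m_B$ be the number of special sheets of a cluster $B$. If $m_B\le1$, all
lines of $B$ have the same turn. If $m_B\ge2$, then $\tau B=B$. The fixed set of
$\tau$ in $\Theta_e$ is a tree, so the number of special sheets through $e$ is
$1+\sum_{\tau B=B}(m_B-1)$. This is also the number of leaves of $S/G$ over the
image of $v$. Both quotient graphs have $p$ leaves, so summing over the leaves
of $T/K$ gives
\begin{equation}\label{ends}
\sum_{\text{leaves}}\ \sum_{\tau B=B}(m_B-1)=0.
\end{equation}

Make the $K$--orbits of pairs $(e,B)$ into the edges of a compact
one-manifold. If $K_v=1$, glue $(e,B)$ at $v$ to its continuation $(e',B)$. If
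$K_v\ne1$, glue it to $(e,\tau B)$, unless $\tau B=B$. Call the components
\emph{tracks}. The orbits of triples $(e,B,x)$, with $x$ a sheet of $B$, form a
one-manifold in the same way. Its endpoints are the special sheets of clusters
fixed by $\tau$, and it maps to $S/G$ by forgetting $B$.

Following a line through one period of its root takes each of its sheets to the
next. Since clusters are connected, the triples over a track form a single
circle or arc $\pi$. So if a track is an arc with ends $B$ and $B'$, then
$m_B+m_{B'}$ is $0$ or $2$. By~\eqref{ends} it is always $2$.

\begin{lemma}[Structure of tracks]\label{tracks}
For each track, $\pi$ lifts to a path $[u,v]$ in $S$. This path satisfies the
conditions defining a loop, a hinge of odd degree, or a mirror, for the indices
of the lines in the track. In the first two cases there is only one such index.
In the third, $k_i=2$ unless $\gamma_i$ is a product of two involutions of $G$.
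\end{lemma}

\begin{proof}
Suppose that the track is a circle, or that $m_B=m_{B'}=1$. Then the lines of a
cluster never separate. By Lemma~\ref{reduced} each cluster is a single line,
a translate of some $\ell_i$. So $\pi$ is the quotient of $A_i$ by its
stabilizer in $G$. For a circle this stabilizer is $\langle\gamma_i\rangle$. For
an arc it is dihedral, and $k_i$ is odd because $\tau$ fixes exactly one of the
$k_i$ sheets of $B$.

Now suppose that $m_B=2$ and $m_{B'}=0$. Let $u$ be the vertex at the end $B$.
Translate so that the special sheets of $B$ are $y=G$ and $y'$. The lines of $B$
run together from $u$ to a vertex over the other end of the track. Let $\iota$
be their common turn there. At that vertex $\tau$ preserves the cluster and
inverts turns, so $\iota$ is an involution preserving the set $B$. The lines
therefore continue together to $\iota u$.

Let $C\ne1$ be the group generated by the turns of the lines of $B$ at $u$. Each
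line of $B$ is joined to $y$ by a path in the cluster which avoids $y'$, and
vice versa. Thus $C$ fixes both $y$ and $y'$, and in particular $C\le G_u$. A
line of $B$ with turn $g$ continues past $u$ as a line of $gB$. Its axis is
therefore tiled by $\langle C,\iota\rangle$--translates of $[u,\iota u]$, and
its root lies in $\langle C,\iota\rangle$.

In the same way, $\pi$ lifts to a path in $y$ from $u$ to a vertex $v=hu$, where
$h\in\langle C,\iota\rangle$ and $hy'=y$. So $hCh^{-1}\le G_v$. Every line of the
track can be followed along $\pi$ to the endpoint $y$. Hence, after conjugating
in $G$, we have $\ell_i\in B$ for each index $i$ in the track. Then $A_i$ is
tiled by $\langle G_u,G_v\rangle$--translates of $[u,v]$, so
$\gamma_i\in\langle G_u,G_v\rangle$. Applying $\rho$ gives the conditions for a
mirror.

Finally, take $\tau$ at $u$. Both $\tau$ and $\iota$ act on the sheets of $B$,
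and the sheets of $\ell_i$ form the orbit of $y$ under a power of $\tau\iota$.
As $\tau$ fixes $y$ and inverts $\tau\iota$, the lines $\ell_i$ and $\tau\ell_i$
have the same sheets. At any vertex, at most two sheets of a cluster branch or
are special. So if $k_i\ge3$, the two lines never separate, and they are equal
by Lemma~\ref{reduced}. The turn of $\ell_i$ at $u$ is then an element of $G$
which reflects $A_i$, so $\gamma_i$ is a product of two involutions of $G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{equal}]
Take a nonempty set of tracks and an edge $e$ met by one of them. Their clusters
at $e$, with the sheets of these clusters, span a forest in $\Theta_e$. Every
cluster has at least two sheets, so some sheet is a leaf of this forest. The
corresponding edge of $S/G$ is crossed exactly once by the paths $\pi$ of these
tracks. Lemmas~\ref{sliding} and~\ref{tracks} now provide $S'$.

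It remains to describe $H$. Let $Y$ be the result of the changes (1)--(4). The
component of a vertex $u$ is preserved by the stabilizer of each of its
vertices. In (1) and (2) it is clearly preserved by $w_i$. In (3), $a$ inverts
$w_i$, and the new edge joins vertices fixed by $a$ and $aw_i$. In (4), the
component is preserved by $C$ and $\iota$. So in each case it is preserved by
the relevant roots, and the ends of each deleted edge remain connected. Hence
$Y$ is connected.

Vertices are identified only when their stabilizers fix the same point of
$T_0$, so the vertex stabilizers of $Y$ are elliptic in $T_0$. Now $q(Y)$ is $q$
minus the first Betti number of the subgraph of $S'/G$ formed by the mirrors. By
Lemma~\ref{folding}, this subgraph is a forest. Then $p(Y)=p$, and
Lemma~\ref{folding} shows that $Y$ is a Grushko tree.
\end{proof}

\section{Partitioning lines}

In this section the adjunction is reduced. Fix a nonempty $J\subset I$ and put
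$k=\min_{j\in J}k_j$. From now on, only translates of the $\ell_j$ with $j\in J$
count as lines, and $L_z$ is restricted accordingly. Call $J$ \emph{doubly
covered} if, for every edge $e$, no sheet belongs to exactly one line of $L_e$.

\begin{theorem}\label{covered}
If $J$ is doubly covered then $k\le D+1$.
\end{theorem}

We first deduce the main theorem.

\begin{proof}[Proof of Theorem~\ref{degree}]
For each $\gamma_i$ in question, let $\pi_i$ be a fundamental domain for the
action on $A_i$ of its stabilizer in $G$. It runs from some $u$ to $\gamma_iu$,
or between the fixed points of two involutions with product $\gamma_i$. By
Theorem~\ref{covered} and~\eqref{budget}, no nonempty set of these indices is
doubly covered. This says that every nonempty subfamily of the $\pi_i$ crosses
some orbit of edges of $S$ exactly once. Apply Lemma~\ref{sliding}.
\end{proof}

\subsection{Optimal partitions}

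Let $(V_a)_{a\in A}$ be a finite family of finite-dimensional subspaces of a
vector space. For $P\subset A$ put $V_P=\sum_{a\in P}V_a$ and $r(P)=\dim V_P$.
For $\lambda\ge0$, the \emph{cost} of a partition of $A$ is
$\sum_P(r(P)-\lambda)$, summed over its parts. Let $c_A(\lambda)$ be the least
cost. A nonempty set is \emph{cohesive} if its one-part partition has least
cost. The maximal cohesive subsets of $A$ are its \emph{blocks}. The next lemma
is known \cite[Chapter~12]{narayanan}, \cite[Section~2]{shomroni}, and we
include the short proof.

\begin{lemma}[Blocks]\label{blocks}
The blocks form a partition of least cost, and every partition of least cost
refines it. The function $c_A$ is continuous and piecewise affine, with
$c_A(0)=r(A)$. Off a finite set, $-c_A'(\lambda)$ is the number of blocks. For
large $\lambda$ all blocks are singletons.
\end{lemma}

\begin{proof}
The parts of a partition of least cost are cohesive. Take such a partition with
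as few parts as possible. Let $P_1,\dots,P_m$ be the parts which meet a cohesive
set $Q$. Then
\[r\Bigl(\bigcup P_j\Bigr)\le r(Q)+\sum_j\bigl(r(P_j)-r(P_j\cap Q)\bigr)
\le\sum_jr(P_j)-(m-1)\lambda.\]
So merging these parts does not raise the cost, and $m=1$. This proves the first
sentence. The rest follows because $r$ is subadditive and $c_A$ is a minimum of
finitely many affine functions.
\end{proof}

We work in the rational vector space with the sheets as basis. For a line
$\ell$, let $V_\ell$ consist of the vectors with coordinate sum zero supported
on the sheets of $\ell$. From now on $\lambda>0$. A cohesive set $P$ of lines is
then connected through common sheets, since otherwise splitting it would lower
the cost. So $V_P$ consists of all vectors with sum zero supported on the sheets
of $P$.

Call a sheet \emph{exposed} in $P$ if it belongs to exactly one line of $P$, and
let $\partial(P)$ be the number of such sheets. Fix an edge $e_0$ with
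$L_{e_0}\neq\emptyset$, and put $\eta=1/|L_{e_0}|$.

\begin{lemma}[Few exposed sheets]\label{exposed}
If $J$ is doubly covered, then for every $\lambda>0$ some block $P$ of
$L_{e_0}$ satisfies $\partial(P)\le2(1-\eta)(\lambda+1)$.
\end{lemma}

\begin{proof}
Let the blocks be $P_1,\dots,P_m$. Let $x_j$ be the number of sheets of $P_j$,
and $x$ the number of sheets of $L_{e_0}$. Comparison with the one-part
partition gives $\sum(x_j-1-\lambda)\le x-1-\lambda$. A sheet exposed in one
block also belongs to another block. Hence
\[\tfrac12\sum_j\partial(P_j)\le\sum_jx_j-x\le(m-1)(\lambda+1).\]
Divide by $m$, and use $m\le1/\eta$.
\end{proof}

\subsection{Terminal blocks}

Let $e$ be an oriented edge ending at $v$. Let $Z_e$ consist of the vectors with
sum zero supported on the sheets through $e$ which branch at $v$. Thus
$\sum_e\dim Z_e=D$, the sum being over orbits. Add to $L_e$ one more element
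$*$, with $V_*=Z_e$.

A block of $L_e$ is \emph{terminal} if it lies in the block of $L_e\cup\{*\}$
which contains $*$. By Lemma~\ref{blocks}, the other blocks of $L_e$ are exactly
the other blocks of $L_e\cup\{*\}$. Let $s_e(\lambda)$ be the number of terminal
blocks, and put
\[F_e(\lambda)=c_{L_e}(\lambda)+(\dim Z_e-\lambda)-c_{L_e\cup\{*\}}(\lambda).\]
Then $F_e\ge0$ and $F_e(0)\le\dim Z_e$. Off a finite set, $F_e'=-s_e$. If $P$ is
the only terminal block of $L_e$, then
\begin{equation}\label{one}
F_e(\lambda)=\dim(V_P\cap Z_e)-\lambda.
\end{equation}
Let $s$ and $F$ be the sums of the $s_e$ and the $F_e$ over orbits of oriented
edges.

\begin{lemma}[Continuation]\label{continuation}
If a block $P$ of $L_e$ is not terminal, then all its lines leave $v$ along one
edge $e'$. Moreover $P$ is a block of $L_{e'}$, and it is not terminal for the
reverse of $e'$.
\end{lemma}

\begin{proof}
For $Q\subset L_e$ put $\bar r(Q)=r(Q\cup\{*\})-\dim Z_e$. This is the dimension
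of the image of $V_Q$ when the coordinates of the sheets branching at $v$ are
deleted. Each remaining sheet through $e$ has exactly one other edge at $v$.
Therefore $\bar r$ is additive over the classes $L_e\cap L_{e'}$. On such a
class it is the same whether computed from $e$ or from the reverse of $e'$.

Up to a constant, the cost of a partition of $L_e\cup\{*\}$ is
\[\bar r(R)+\sum_Q(r(Q)-\lambda),\]
where $R\cup\{*\}$ is one part and $Q$ runs over the others. Suppose that a
block not containing $*$ is $Q_1\sqcup Q_2$, where $Q_1$ is its intersection
with one class and both pieces are nonempty. Then
$V_{Q_1}\cap V_{Q_2}\subset Z_e$, so $r(Q_1\sqcup Q_2)\ge r(Q_1)+\bar r(Q_2)$.
Moving $Q_2$ into $R$ does not raise the cost, which contradicts
Lemma~\ref{blocks}.

So each such block lies in one class. For partitions with this property the cost
is a sum of independent terms, one for each class. On each class, the partition
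into blocks is the coarsest minimizer of its term. The term for
$L_e\cap L_{e'}$ is the same from both sides, and the lemma follows.
\end{proof}

A block with at least two lines contains two with a common sheet. By
Lemma~\ref{reduced} these have distinct axes, so they eventually separate. Hence
the block continues along a finite path and is terminal at both of its ends. We
call this oriented path, together with the block, a \emph{band}. In particular
$s(\lambda)\ge1$ whenever there is such a block. We need a closer look at the
case of equality.

\begin{lemma}[A single band]\label{band}
Suppose that $s(\lambda)=1$, and let $\beta_0$ be a band with block $P$. Then at
least $k-\partial(P)/2$ sheets of $P$ branch at the end of $\beta_0$.
\end{lemma}

\begin{proof}
All terminal blocks lie in one orbit, and hence so do all bands. Each oriented
edge has at most one terminal block, since its stabilizer is trivial. By
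Lemma~\ref{continuation}, a line leaving a band at once enters another. So each
line $\ell$ of $P$, oriented by $\beta_0$, is tiled by bands. Its root, or the
inverse of its root, moves the tiling forward by some number $m(\ell)\ge1$ of
bands. The uniqueness of terminal blocks also gives the following rule.
\begin{itemize}
\item[($\dagger$)] If a sheet $x$ of a band $\beta$ does not branch at the end
of $\beta$, then the lines of $\beta$ with sheet $x$ all enter the same band
$\beta'$. They are all the lines of $\beta'$ with sheet $x$. The same holds with
the orientation reversed.
\end{itemize}

Suppose first that $m(\ell)=1$ for all $\ell\in P$. Two distinct lines of $P$
which share a non-branching sheet enter the same band. The unique element
taking $\beta_0$ to that band then translates along both axes, contrary to
Lemma~\ref{reduced}. So every sheet which is not exposed branches. As $P$ has at
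least two lines, one of them has at most $\partial(P)/2$ exposed sheets, and we
are done.

Now suppose that $m=\max m(\ell)\ge2$. For each oriented edge, choose
equivariantly a total order on the edges which can follow it. Compare two axes
which run through an edge in the same direction by the edges along which they
later separate. This totally orders the axes through each oriented edge. The
comparison is $K$--invariant, and does not depend on the common edge.

Fix an orbit of oriented lines which meets $P$ and has $m(\ell)=m$. Let $\ell$
be a member of this orbit in $P$ with least axis. Let $\beta_0,\beta_1,\dots$ be
the successive bands along $\ell$, and write $\beta_j=g_j\beta_0$. Then $\ell$ is
also least in its orbit in $\beta_m$. Call a sheet $x$ of $\ell$ \emph{short} if
it branches at the end of $\beta_j$ for some $0\le j<m$, and let $j(x)$ be the
first such $j$. Call it \emph{long} otherwise.

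For a short sheet $x$, the sheet $g_{j(x)}^{-1}x$ belongs to $P$ and branches at
the end of $\beta_0$. We claim that this assignment is injective. Suppose that
$x$ and $x'$ have the same image, with $j=j(x)\le j'=j(x')$. Then
$g=g_{j'}g_j^{-1}$ takes $x$ to $x'$ and $\beta_j$ to $\beta_{j'}$. Going
backwards with ($\dagger$), we find that $g\beta_0=\beta_{j'-j}$, and that $g\ell$
is a line of $\beta_0$ as well as of $\beta_{j'-j}$. Now $\ell$ is least in the
first band and $g\ell$ is least in the second, so they have the same axis. They
share the sheet $x'$, so $g\ell=\ell$. Since $g$ moves the tiling by fewer than
$m$ bands, Lemma~\ref{reduced} gives $g=1$. This proves the claim.

Next we claim that a long sheet $x$ is exposed in $\beta_0$. Otherwise, by
($\dagger$), a second line with sheet $x$ runs through
$\beta_0,\dots,\beta_m$. Its root or the inverse, say $g$, moves these bands
forward by at most $m$. So $g^{-1}\ell$ is a line of $\beta_0$, and $g\ell$ is a
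line of $\beta_m$. The axis of $g$ differs from that of $\ell$, so $g$ does not
preserve the latter. Minimality gives $\ell<g^{-1}\ell$ and $\ell<g\ell$.
Applying $g$ to the first inequality contradicts the second.

By ($\dagger$), a long sheet $x$ is exposed in $\beta_1$ too. So $x$ and
$g_1^{-1}x$ are exposed in $P$. They belong to the lines $\ell$ and
$g_1^{-1}\ell$, which are distinct because $m\ge2$. There are thus at most
$\partial(P)/2$ long sheets, and at least $k-\partial(P)/2$ short ones.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{covered}]
We claim that
\begin{equation}\label{claim}
F(\lambda)+2\lambda\ge k-2+\eta\qquad\text{whenever }\lambda>0\text{ and }
s(\lambda)\le1.
\end{equation}
Take the block $P$ given by Lemma~\ref{exposed}. If it is a single line, then
$k\le\partial(P)\le2(1-\eta)(\lambda+1)$, and~\eqref{claim} follows from
$F\ge0$. Otherwise $P$ is the block of a band, and $s(\lambda)=1$. By~\eqref{one}
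and Lemma~\ref{band},
\[F(\lambda)+2\lambda\ge k-\tfrac12\partial(P)-1+\lambda
\ge k-2+\eta(\lambda+1).\]
This proves the claim.

Let $\lambda_0$ be the infimum of the $\lambda>0$ with $s(\lambda)\le1$. It is
finite, since $s$ vanishes for large $\lambda$. The function
$F(\lambda)+2\lambda$ has slope $2-s(\lambda)$, so it does not increase on
$[0,\lambda_0]$. By~\eqref{claim} and continuity,
\[D\ge F(0)\ge F(\lambda_0)+2\lambda_0>k-2.\]
As $D$ is an integer, $D\ge k-1$.
\end{proof}

When $H$ is free, the sets $L_v$ are finite, and Shomroni's Euler
characteristic computation \cite[Section~2]{shomroni} can be used directly.

\begin{proof}[Proof of Theorem~\ref{free}]
Here $K$ acts freely on $T$ and $\rho$ is onto. Take $J=I=\{1,\dots,n\}$. If an
orbit of edges of $S$ were crossed just once by the $\gamma_i$, sliding would
give a decomposition of the excluded kind. So $J$ is doubly covered.

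A block of $L_e$ is cohesive, so it lies in a block of $L_v$ for each endpoint
$v$ of $e$. The orbits of pairs $(z,P)$, with $P$ a block of $L_z$, are
therefore the cells of a finite graph $\Omega_\lambda$. By tightness, $r(L_z)+1$
is the number of sheets through $z$. Summing over orbits of edges and vertices,
\[\rk G-\rk K=\sum_er(L_e)-\sum_vr(L_v)
=\int_0^\infty-\chi(\Omega_\lambda)\,d\lambda.\]
The second equality is Lemma~\ref{blocks}: for large $\lambda$ the terms
$c_{L_z}(\lambda)$ cancel, because a period of a line has as many edges as
vertices.

Every vertex of $\Omega_\lambda$ has valence at least two, so
$\chi(\Omega_\lambda)\le0$. If $2(1-\eta)(\lambda+1)<k$, then the block given by
Lemma~\ref{exposed} has two lines with distinct axes. Following them until they
cease to share a block of an edge, we find a vertex of valence at least three.
So $\chi(\Omega_\lambda)\le-1$ for these $\lambda$. Hence
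$\rk G-\rk H\ge\rk G-\rk K>k/2-1$.
\end{proof}

\end{document}
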